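\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\edges}{T^{(1)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the scaling limits for shortest path lengths on stationary tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a network whose low-level and high-level components form Cox processes on the edges of a stationary planar tessellation. Voss, Gloaguen and Schmidt proved that the typical length $C^*$ of the shortest path from a low-level component to the nearest high-level component has an exponential limit law for sparse edge sets and a Weibull limit law for dense ones. We give a short proof of both theorems under the original hypotheses. The main step is to cover the plane by unit squares and to show that a high-level component is unlikely to fall into a square whose path distance from the origin is atypical. Besides elementary facts on Poisson processes, only Campbell's formula and the classical ergodic theorems are used.

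\medskip\noindent
{\it AMS subject classification}: 60D05, 60G55, 60F05
\end{abstract}

\section{Introduction}

In a standard model for telecommunication access networks, the streets of a city are the edges of a random tessellation $T$, and two kinds of equipment are scattered along them: low-level components (LLC) and high-level components (HLC). Every LLC is served by the HLC at the smallest Euclidean distance, but the cable between the two has to follow the streets. The length $C^*$ of this cable for a typical LLC is a basic measure of the cost of the network.

Voss, Gloaguen and Schmidt \cite{VGS} found the limit laws of $C^*$ for very sparse and for very dense street systems; see Theorems~\ref{thm.exp} and \ref{thm.wei} below. The dense case is the substantial one. Their proof of it combines a Poisson limit theorem for thinned point processes, the continuity of Palm distributions, Kingman's subadditive ergodic theorem, the Palm inversion formula, a generalized Blaschke--Petkantschin formula and the distribution of the typical intersection angle. The limit theorems were carried over in \cite{NHGS} to the model in which the serving HLC is the nearest one along the edges. Shape theorems for path lengths are also available, but under other hypotheses. Aldous \cite{Ald} treats networks on Poisson points whose route lengths satisfy an $L^2$ bound. Hirsch et al.\ \cite{HNGS} start from tail estimates for the linear growth of path lengths. Ziesche \cite{Zie} treats ergodic pseudometrics whose local diameters have a moment of order greater than the dimension. None of these conditions is assumed in Theorem~\ref{thm.wei}, and we use none of these results.

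The aim of this paper is a short, self-contained proof of the two theorems of \cite{VGS}. From that paper we keep the local argument in the sparse case and the general plan in the dense case: treat the Euclidean distance first, obtain a time constant by subadditivity along a line, with integrability coming from detours around cells, and show that the HLC avoid an exceptional set. We simplify the plan in three places.
\begin{enumerate}
\item The tessellation is kept fixed and only the HLC intensity varies. The law of the Euclidean distance is then read off from a void probability, and no convergence of point processes is needed.
\item Subadditivity is indexed by the integer points of a line rather than by its crossings with the edges. This removes the Palm calculus on the line. A similar indexing is mentioned in \cite[Section~1.1]{Ald}, and our Lemma~\ref{lem.disc} is a version in probability of the shape property formulated there.
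\item The exceptional set is covered by unit squares. Their edge lengths are integrable and identically distributed, so it suffices that each distant square is exceptional with small probability. This replaces all of the integral geometry in \cite{VGS}.
\end{enumerate}

Section~\ref{sec.model} describes the model. Section~\ref{sec.limit} states the two theorems and proves the first, and Section~\ref{sec.proof} proves the second. Section~\ref{sec.ext} comments on examples and weakens the mixing assumption, and Section~\ref{sec.con} concludes.

\section{The two-level network model}\label{sec.model}

We write $o$ for the origin, $B(x,r)$ for the closed disc with centre $x$ and radius $r$, and $\nu_1$, $\nu_2$ for length and area.

\subsection{Stationary tessellations}

A random tessellation $T$ is a random locally finite family of compact convex polygons, the cells, which cover $\R^2$ and have nonempty disjoint interiors. Its edge set $\edges$ is the union of the cell boundaries. For $x,y\in\edges$, let $c(x,y)\ge|x-y|$ be the length of the shortest path from $x$ to $y$ in $\edges$, and let
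\[
\mu(B)=\nu_1(B\cap\edges)
\]
be the length measure on the edges. We always assume that $T$ is stationary and normalized so that $\E\mu(B)=\nu_2(B)$. The cell intensity $\lambda_T\in(0,\infty)$ and the typical cell $\Xi^*$, whenever we refer to them, satisfy Campbell's formula \cite{SW}: for measurable $f\ge0$,
\begin{equation}\label{eq.campbell}
\E\sum_{\Xi\in T}f(\Xi)=\lambda_T\,\E\int_{\R^2}f(\Xi^*+x)\,dx .
\end{equation}

The tessellation is isotropic if its law is invariant under rotations about $o$. It is mixing if $\PP(T\in A,\,T+x\in A')\to\PP(T\in A)\,\PP(T\in A')$ as $|x|\to\infty$, for all measurable $A,A'$. In the mixing case the translation by any $x\ne o$ is ergodic, since $A+x=A$ implies $\PP(T\in A)=\PP(T\in A)^2$. Hence the classical ergodic theorems apply. The mean ergodic theorem states that for integrable $f(T)$ and $x\neq o$,
\begin{equation}\label{eq.mean}
\frac1m\sum_{i=0}^{m-1}f(T-ix)\to\E f(T)\quad\text{in $L^1$ as }m\to\infty .
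\end{equation}
The spatial ergodic theorem \cite[Theorem~12.2.IV]{DV} states that almost surely
\begin{equation}\label{eq.spatial}
\frac{\mu(B(z,t))}{\pi t^2}\to1\quad\text{as $t\to\infty$, for every }z\in\R^2 .
\end{equation}
(The case $z=o$ implies the others, because $B(o,t-|z|)\subset B(z,t)\subset B(o,t+|z|)$.)

\subsection{Cox processes and the typical shortest path length}

For $\gamma>0$, the street system is $\edges/\gamma$, which has mean length $\gamma$ per unit area. Given $T$, the HLC and the LLC form independent Poisson processes $X_H$ and $X_L=\{X_{L,n}\}$ on $\edges/\gamma$, with $\lambda_\ell$ and $\lambda_\ell'$ points per unit length, respectively. Let $C_n$ be the length of the shortest path in $\edges/\gamma$ from $X_{L,n}$ to the point of $X_H$ nearest to it in the Euclidean sense. The typical shortest path length $C^*$ has the Palm mark distribution
\begin{equation}\label{eq.def}
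\PP(C^*\in A)=\frac{\E\,\#\{n:\,X_{L,n}\in W,\ C_n\in A\}}{\lambda_\ell'\,\gamma\,\nu_2(W)}\,.
\end{equation}
By stationarity, this does not depend on the choice of the Borel set $W$ with $0<\nu_2(W)<\infty$. We put $\kappa=\gamma/\lambda_\ell$.

\section{Limit theorems for $C^*$}\label{sec.limit}

\subsection{Rescaling}

Magnify the model by the factor $\gamma$. The street system becomes $\edges$, and given $T$, the processes $\Phi=\gamma X_H$ and $\gamma X_L$ are independent Poisson processes with intensity measures $\mu/\kappa$ and $(\lambda_\ell'/\gamma)\mu$. Let $Y(z)$ be the point of $\Phi$ nearest to $z$. For each $z$ it exists and is unique almost surely, because $\mu$ is infinite and vanishes on circles. Put $Q=[-\frac12,\frac12)^2$. Taking $W=Q/\gamma$ in \eqref{eq.def} and averaging over $X_L$ gives
\begin{equation}\label{eq.rep}
\PP(C^*\in A)=\E\int_Q\ind\{c(z,Y(z))/\gamma\in A\}\,\mu(dz).
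\end{equation}

Accordingly, let $\PP^*$ be a probability measure under which a pair $(T,U)$ has the law $\PP(dT)\,\ind_Q(z)\,\mu(dz)$ and, given $(T,U)$, the process $\Phi$ is Poisson with intensity measure $\mu/\kappa$. The law of $(T,U)$ does not depend on $\gamma$ or $\lambda_\ell$, and
\begin{equation}\label{eq.density}
\E^*f(T)=\E\bigl[\mu(Q)f(T)\bigr]
\end{equation}
for measurable $f\ge0$. By \eqref{eq.rep} we may work under $\PP^*$ with
\[
Y=Y(U),\qquad C^*=c(U,Y)/\gamma,\qquad R=|Y-U|/\gamma .
\]
Thus $R\le C^*$ is the Euclidean distance from the typical LLC to its HLC. The void probabilities of $\Phi$ give
\begin{equation}\label{eq.void}
\PP^*(R>r\mid T,U)=\exp\bigl(-\mu(B(U,\gamma r))/\kappa\bigr),\qquad r>0.
\end{equation}

\subsection{Exponential limit for $\kappa\to0$}

\begin{thm}[{\cite[Theorem~3.1]{VGS}}]\label{thm.exp}
Let $T$ be any stationary tessellation and fix $\lambda_\ell>0$. As $\gamma\to0$, the law of $C^*$ converges weakly to the exponential distribution with mean $(2\lambda_\ell)^{-1}$.
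\end{thm}

\begin{proof}
The vertices of $T$ form a $\mu$-null set. So $\PP^*$-almost surely there is $\rho=\rho(T,U)>0$ such that $\edges\cap B(U,\rho)$ is a diameter of this disc. Fix $r>0$. If $\gamma r<\rho$, then $R\le r$ implies $C^*=R$, and therefore $C^*>r$ holds if and only if $R>r$. By \eqref{eq.void}, the conditional probability of this event is $\exp(-2\gamma r/\kappa)=\exp(-2\lambda_\ell r)$. Bounded convergence gives $\PP^*(C^*>r)\to\exp(-2\lambda_\ell r)$.
\end{proof}

\subsection{Weibull limit for $\kappa\to\infty$}

We write $Z\sim{\rm Wei}(a,2)$ if $\PP(Z>r)=\exp(-ar^2)$ for all $r\ge0$.

\begin{thm}[{\cite[Theorem~3.2]{VGS}}]\label{thm.wei}
Let $T$ be stationary, isotropic and mixing, with
\begin{equation}\label{eq.moment}
\E\,\nu_1(\partial\Xi^*)^2<\infty .
\end{equation}
There is a constant $\xi\in[1,\infty)$, depending only on the law of $T$, with the following property. If $\gamma\to\infty$ and $\lambda_\ell\to0$ with $\lambda_\ell\gamma=\lambda>0$ fixed, then
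\[
C^*\stackrel{\rm d}{\to}\xi Z\sim{\rm Wei}(\lambda\pi/\xi^2,2),\qquad\text{where }Z\sim{\rm Wei}(\lambda\pi,2).
\]
\end{thm}

We show in Lemma~\ref{lem.euclid} that $R\to Z$ in distribution, and in Lemma~\ref{lem.compare} that $C^*-\xi R\to0$ in probability. The theorem follows from these two facts by Slutsky's lemma.

\section{Proof of Theorem~\ref{thm.wei}}\label{sec.proof}

The hypotheses of Theorem~\ref{thm.wei} are in force throughout this section. In particular, $1/\kappa=\lambda/\gamma^2$.

\subsection{Euclidean distance to the nearest HLC}

\begin{lem}\label{lem.euclid}
For every $r>0$, we have $\PP^*(R>r)\to\exp(-\lambda\pi r^2)$ as $\gamma\to\infty$.
\end{lem}

\begin{proof}
By \eqref{eq.density}, the convergence \eqref{eq.spatial} also holds $\PP^*$-almost surely. So the right-hand side of \eqref{eq.void} tends to $\exp(-\lambda\pi r^2)$ almost surely, and bounded convergence applies.
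\end{proof}

\subsection{Shortest paths between distant discs}

This subsection concerns $T$ alone, under the stationary law $\PP$. We start from the deterministic bound
\begin{equation}\label{eq.detour}
c(x,y)\le\sum_{\Xi\in T:\ \partial\Xi\cap[x,y)\ne\emptyset}\nu_1(\partial\Xi),\qquad x,y\in\edges .
\end{equation}
To see it, follow the segment from $x$ to $y$, and whenever it enters the interior of a cell, go around that cell to the exit point. The resulting path lies in the union of the boundaries appearing in the sum. After its loops are erased, it is no longer than their total length. Since $T$ is locally finite, \eqref{eq.detour} shows in particular that $c$ is bounded on every bounded subset of $\edges$.

Let $e=(1,0)$. For integers $n\ge0$, let $p_n$ be the first point of $\edges$ on the ray $\{te:\,t\ge n\}$; it exists because the cells are bounded. Put
\begin{equation}\label{eq.xi}
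a_n=\E\,c(p_0,p_n),\qquad \xi=\inf_{n\ge1}\frac{a_n}{n}\,.
\end{equation}
Once $a_1<\infty$ is known, the next lemma is a case of Kingman's theorem \cite{Kin}. We need only its easy $L^1$ part, and we include the standard argument.

\begin{lem}\label{lem.line}
We have $1\le\xi<\infty$, and $c(p_0,p_n)/n\to\xi$ in $L^1$ as $n\to\infty$.
\end{lem}

\begin{proof}
By the definition of $p_1$, every point of $\edges\cap[p_0,p_1)$ lies in $[o,e]$. For a polygon $\Xi$, the set of $x$ for which $\partial\Xi+x$ meets $[o,e]$ is a union of parallelograms, one for each side of $\Xi$, and each has area at most the length of that side. So \eqref{eq.detour}, \eqref{eq.campbell} and \eqref{eq.moment} give
\[
a_1\le\E\sum_{\Xi\in T}\nu_1(\partial\Xi)\,\ind\{\partial\Xi\cap[o,e]\ne\emptyset\}\le\lambda_T\,\E\,\nu_1(\partial\Xi^*)^2<\infty .
\]
By stationarity and the triangle inequality, $a_n\le na_1<\infty$.

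Fix $j\ge1$ and let $m=\lfloor n/j\rfloor$. Then
\[
c(p_0,p_n)\le\sum_{i=0}^{m-1}c(p_{ij},p_{(i+1)j})+c(p_{mj},p_n).
\]
The last term has mean at most $ja_1$. By \eqref{eq.mean} with $x=je$, the right-hand side divided by $n$ therefore tends to $a_j/j$ in $L^1$. Writing $D_n=c(p_0,p_n)/n-\xi$, we obtain $\limsup_n\E D_n^+\le a_j/j-\xi$ for every $j$, so $\E D_n^+\to0$. Since $\E D_n\ge0$ by \eqref{eq.xi}, it follows that $\E|D_n|\le2\,\E D_n^+\to0$. Finally, $c(p_0,p_n)\ge n-|p_0|$ shows that $\xi\ge1$.
\end{proof}

For $x\in\R^2$, with the convention $\sup\emptyset=0$, define
\[
\Delta(x)=\sup\Bigl\{\bigl|c(z,y)-\xi|y-z|\bigr|:\ z\in\edges\cap B(o,1),\ y\in\edges\cap B(x,1)\Bigr\}.
\]

\begin{lem}\label{lem.disc}
We have $\Delta(x)/|x|\to0$ in probability as $|x|\to\infty$.
\end{lem}

\begin{proof}
By isotropy we may take $x=te$ with $t>0$. Let $n=\lfloor t\rfloor$ and
\[
V_n=\sup\{c(p_n,y):\ y\in\edges\cap B(ne,2)\}.
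\]
This variable is finite by \eqref{eq.detour}, and by stationarity its law does not depend on $n$. Hence $(V_0+V_n)/n\to0$ in probability. For $z,y$ as in the definition of $\Delta(te)$, we have $|c(z,y)-c(p_0,p_n)|\le V_0+V_n$ and $\bigl||y-z|-n\bigr|\le3$. Thus
\[
\Delta(te)\le|c(p_0,p_n)-\xi n|+V_0+V_n+3\xi ,
\]
and Lemma~\ref{lem.line} completes the proof.
\end{proof}

\subsection{Comparison of path length and Euclidean distance}

\begin{lem}\label{lem.compare}
For every $\varepsilon>0$, we have $\PP^*(|C^*-\xi R|>\varepsilon)\to0$ as $\gamma\to\infty$.
\end{lem}

\begin{proof}
Fix $r>0$. The squares $Q_k=Q+k$, $k\in\Z^2$, partition the plane, and $Q_k\subset B(k,1)$. Call $k$ \emph{bad} if $\Delta(k)>\varepsilon|k|/(2r)$, and put
\[
M_\gamma=\frac1{\gamma^2}\sum_{k\in\Z^2:\ |k|\le2r\gamma}\mu(Q_k)\,\ind\{k\text{ is bad}\}.
\]
Under $\PP$, each $\mu(Q_k)$ has the law of the integrable variable $\mu(Q)$. So for every $s>0$,
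\[
\E\bigl[\mu(Q_k)\ind\{k\text{ is bad}\}\bigr]\le s\,\PP(k\text{ is bad})+\E\bigl[\mu(Q)\ind\{\mu(Q)>s\}\bigr].
\]
Letting $|k|\to\infty$ and then $s\to\infty$, we see from Lemma~\ref{lem.disc} that the left-hand side tends to $0$ as $|k|\to\infty$. The sum defining $M_\gamma$ has $O(\gamma^2)$ terms, so $\E M_\gamma\to0$.

Now let $\gamma\ge2/r$, and suppose that $R\le r$ and $|C^*-\xi R|>\varepsilon$. Let $Q_k$ be the square containing $Y$. Since $U\in B(o,1)$ and $Y\in B(k,1)$, we have $|k|\le r\gamma+2\le2r\gamma$ and
\[
\Delta(k)\ge\gamma\,|C^*-\xi R|>\varepsilon\gamma\ge\varepsilon|k|/(2r).
\]
So $\Phi$ has a point in a square $Q_k$ with $k$ bad and $|k|\le2r\gamma$. Given $(T,U)$, the expected number of such points is $\lambda M_\gamma$. Markov's inequality and \eqref{eq.density} yield
\[
\PP^*(|C^*-\xi R|>\varepsilon)\le\PP^*(R>r)+\E\bigl[\mu(Q)\min\{1,\lambda M_\gamma\}\bigr].
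\]
As $\gamma\to\infty$, the last term tends to $0$ by dominated convergence, because $M_\gamma\to0$ in $\PP$-probability. The other term tends to $\exp(-\lambda\pi r^2)$ by Lemma~\ref{lem.euclid}. Letting $r\to\infty$ proves the lemma, and with it Theorem~\ref{thm.wei}.
\end{proof}

\section{Examples and an extension}\label{sec.ext}

The hypotheses of Theorem~\ref{thm.wei} are those of \cite{VGS}. They are checked in Section~5 of that paper for Poisson line, Poisson--Voronoi, Poisson--Delaunay and STIT tessellations and for certain superpositions and nestings, and we do not repeat the verification. Since the limit law determines $\xi$, the constant in \eqref{eq.xi} is the one found there.

Theorem~\ref{thm.wei} remains true if mixing is weakened to ergodicity, that is, to the triviality of all events invariant under every translation. Indeed, mixing was used only for \eqref{eq.spatial}, which holds for every ergodic $T$, and for \eqref{eq.mean} with $x=je$, $j\ge1$. Pugh and Shub \cite{PS} showed that for an ergodic measure-preserving action of $\R^2$ on a probability space with separable $L^2$, every element outside a countable union of lines is ergodic. Countably many lines cannot cover a circle, so the translation by some $x$ with $|x|=j$ is ergodic. By isotropy, the translation by $je$ is ergodic too.

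\section{Conclusion and outlook}\label{sec.con}

Both limit laws come from the void probability \eqref{eq.void}, evaluated on small discs in the sparse case and on large discs in the dense case. In the dense case, the passage from Euclidean distance to path length needs only a weak law of large numbers along one line, together with isotropy and the integrability of the edge length in a square. As in \cite{VGS}, no rate of convergence is obtained. A rate would require quantitative forms of \eqref{eq.spatial} and Lemma~\ref{lem.disc}.

\end{document}
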